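# The twisted quantum spectral curve of the η-deformed AdS₅×S⁵ superstring and its solution at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum spectral curve of the η-deformed AdS₅×S⁵ superstring was constructed by Klabbers and van Tongeren, with conjectured asymptotics and without twists. We extend it to five Cartan twists by prescribing exponents at both ends of the rapidity cylinder. In the standard large-volume approximation we derive from it the nested all-loop Bethe–Yang equations for states with integer charges, including the q-deformed dressing phase. This fixes the relation between exponents and charges and corrects the earlier conjecture. In the $\mathfrak{sl}_2$ sector that conjecture selects a different state, whose energy already differs at three loops for two magnons. We then construct an exact solution for the twisted ground state near its supersymmetric locus. We prove that its expansion converges for every coupling, deformation parameter and length, and show that its leading energy equals the Lüscher term of the thermodynamic Bethe ansatz.

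## 1 Introduction

Integrability reduces the planar AdS₅/CFT₄ spectral problem to a finite Riemann–Hilbert problem, the quantum spectral curve (QSC) [3,4]. The η deformation [5] replaces the symmetry of the string by a quantum group with real $q$. Its Bethe–Yang equations and thermodynamic Bethe ansatz (TBA) were given in [6], using the dressing phase of [7]. The same Bethe equations govern the version of the model that solves the supergravity equations [8].

Klabbers and van Tongeren turned the ground-state TBA into a $\mathbf P\mu$ system on a cylinder [1,2]. They conjectured asymptotics for excited states and tested them against the $\mathfrak{sl}_2$ Bethe equations at zero coupling. They left twists as an open problem, because the natural twist exponentials are not periodic. To our knowledge this curve has not since been twisted, compared with the all-loop Bethe equations, or solved at finite coupling. Here we do all three.

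The main point is that a cylinder has two ends. Charges enter the exponents at the two ends with opposite signs, while twists enter with the same sign. The cylinder also simplifies the analysis, since its real cycle is compact and all sums over shifts converge geometrically. This lets us prove that solutions exist. Existence theorems are available for Y systems without cuts [15], but we know of none for an AdS/CFT spectral curve.

Several of our tools come from the undeformed model. Twist exponentials were introduced in [9,10], and their use here was suggested in the conclusions of [1]. Gluing conditions go back to [11], the large-volume method to [4], and the near-BPS iteration to [3,12].

Section 2 states the curve and our results. Section 3 derives the Bethe–Yang equations and compares with [1]. Section 4 constructs the finite-coupling solution. The dressing phase and the functional analysis are treated in two appendices.

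## 2 Overview of the model and its twisted quantum spectral curve

### 2.1 Basic parametrisation

**Parameters.** The model depends on $q=e^{-c}$ with $c>0$ and on a coupling $0<\theta<\pi$. We write $\xi=i\tan\frac\theta2$, $f^{[n]}(u)=f(u+icn)$, $f^\pm=f^{[\pm1]}$ and $f^{\pm\pm}=f^{[\pm2]}$.

**$x$ functions.** The string $x$ function of [6] solves

$$e^{iu}=\frac{(x+\xi)(1/x+\xi)}{1-\xi^2}.\tag{2.1}$$

The *first sheet* is the cylinder cut along $[-\theta,\theta]$. It maps to the exterior of the circle $\mathcal C:\ |x+\xi|=\sec\frac\theta2$. Its ends $u\to+i\infty$ and $u\to-i\infty$, denoted $\uparrow$ and $\downarrow$, lie at $x=-1/\xi$ and $x=\infty$. A tilde denotes continuation through the cut, $x\to1/x$, and the branch points are $x=\pm1$.

We introduce

$$X=\cos\tfrac\theta2\;e^{-iu/2}(x+\xi),\qquad Z=\sec\tfrac\theta2\;e^{iu/2}\frac{x}{x+\xi}.$$

By (2.1) these obey

$$X\tilde X=Z\tilde Z=1,\qquad XZ=x,\qquad \frac ZX=\frac{1+\xi x}{x+\xi},\qquad X+\frac1X=\frac{2\sin(u/2)}{\sin(\theta/2)}.\tag{2.2}$$

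On the first sheet $X$ is odd and antiperiodic. It grows like $z$, where $z$ means $e^{-iu/2}$ at $\uparrow$ and $e^{iu/2}$ at $\downarrow$. The energies and momenta of string magnons and mirror $Q$-particles [6] are

$$e^{ip}=\frac{X^+}{X^-},\qquad e^{-cE}=\frac{Z^+}{Z^-},\qquad e^{E^{\rm m}_Q}=X^{[Q]}X^{[-Q]},\qquad e^{icp^{\rm m}_Q}=Z^{[Q]}Z^{[-Q]}.\tag{2.3}$$

**Charges and twists.** We consider spacetime bosons, so the angular momenta $J=J_1,J_2,J_3$ are integers. We collect the charges and five twist angles in

$$\begin{aligned}
\lambda&=\tfrac12(J_1+J_2-J_3,\ J_1-J_2+J_3,\ -J_1+J_2+J_3,\ -J_1-J_2-J_3),\\
\nu&=\tfrac12(\Delta-S_1-S_2,\ \Delta+S_1+S_2,\ -\Delta-S_1+S_2,\ -\Delta+S_1-S_2),\\
\phi&=(\phi_0+\beta_L,\ \phi_0-\beta_L,\ -\phi_0+\beta_R,\ -\phi_0-\beta_R),\\
\psi&=(\alpha_L,\ -\alpha_L,\ \alpha_R,\ -\alpha_R).
\end{aligned}\tag{2.4}$$

### 2.2 The twisted quantum spectral curve

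The functional equations are those of [1]:

$$\tilde\mu_{ab}-\mu_{ab}=\mathbf P_a\tilde{\mathbf P}_b-\mathbf P_b\tilde{\mathbf P}_a,\quad \tilde{\mathbf P}_a=\mu_{ab}\mathbf P^b,\quad \mathbf P_a\mathbf P^a=0,\quad \mathrm{Pf}\,\mu=1,\quad \tilde\mu=\mu^{++}.\tag{2.5}$$

The matrix $\mu$ is antisymmetric. All functions have short square-root cuts, no poles, and are bounded at the branch points. We replace (anti)periodicity by

$$\mathbf P_a=X^{-\lambda_a}e^{-\phi_au/2c}\,\mathbf p_a(x),\qquad \mathbf P^a=X^{\lambda_a}e^{\phi_au/2c}\,\mathbf p^a(x),\tag{2.6}$$

$$\mu_{ab}(u+2\pi)=s\,(-1)^{\lambda_a-\lambda_b}e^{-\pi(\phi_a+\phi_b)/c}\mu_{ab}(u),\qquad s=\pm1.\tag{2.7}$$

Here $\mathbf p_a$ and $\mathbf p^a$ are holomorphic on the first sheet, including both ends. A common half-integer power of $X$ is harmless, since $\mathbf P_a\to X^\Lambda\mathbf P_a$, $\mathbf P^a\to X^{-\Lambda}\mathbf P^a$ preserves (2.5).

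A state is selected by the following condition, with the upper sign at $\uparrow$ and the lower sign at $\downarrow$:

$$\boxed{\ \text{the matrix }\ e^{\pm c\lambda_a+i\phi_a}\big(\delta_a^b-\mathbf p_a\mathbf p^b\big)\big|_{u=\pm i\infty}\ \text{ has eigenvalues }\ e^{\pm c\nu_i+i\psi_i}.\ }\tag{2.8}$$

At either end let $d_a$ be the prefactors, $\eta_i$ the eigenvalues and $r_a=\mathbf p_a\mathbf p^a$ (no sum). Then (2.8) reads

$$1+\sum_a\frac{r_ad_a}{\eta-d_a}=\frac{\prod_i(\eta-\eta_i)}{\prod_a(\eta-d_a)}.\tag{2.9}$$

### 2.3 Summary of results

**Large volume.** Define

$$s_n(u)=\frac{\sin\frac12(u-inc)}{\sin\frac12(u+inc)},\qquad S(u,y)=q^{-1/2}\,\frac{y-x^+}{y-x^-}\sqrt{\frac{x^-}{x^+}}.$$

Under the usual large-volume assumptions, stated in Section 3.2, the curve implies

$$e^{i(\beta_L+\beta_R)}=e^{ip_kJ}\prod_{l\ne k}^{K}\frac{e^{i(p_k-p_l)}s_2(u_k-u_l)}{\sigma^2(u_k,u_l)}\prod_{L,R}\prod_{j=1}^{K^{\rm II}}S(u_k,y_j),\tag{2.10}$$

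where $\sigma$ is the q-deformed dressing factor. For each wing $L,R$ it also implies

$$e^{i(\alpha-\beta)}=\prod_{k=1}^K\frac1{S(u_k,y_j)}\prod_{m=1}^{K^{\rm III}}s_1(v_j-w_m),\qquad -e^{2i\alpha}=\prod_{j=1}^{K^{\rm II}}\frac1{s_1(w_m-v_j)}\prod_{n=1}^{K^{\rm III}}s_2(w_m-w_n),\tag{2.11}$$

with $v_j=u(y_j)$. The charges are

$$\begin{gathered}\Delta-J=\sum_kE_k,\qquad \sum_kp_k=-2\phi_0,\\ J_2\mp J_3=K-K^{\rm II}_{L,R},\qquad S_1\pm S_2=K^{\rm II}_{L,R}-2K^{\rm III}_{L,R}.\end{gathered}\tag{2.12}$$

At zero twist, (2.10) and (2.11) are equations (4.18)–(4.21) of [6], with the rational factor of $S_{\mathfrak{su}(2)}$ rewritten using (2.1).

**Finite volume.** Our second result involves no approximation.

**Theorem.** *Fix $c>0$, $0<\theta<\pi$, an integer $J\ge1$, and real $\beta_L,\beta_R$ with $2\beta_L,\,2\beta_R,\,\beta_L\pm\beta_R\notin2\pi\mathbb Z$. Set $J_2=J_3=S_1=S_2=\phi_0=0$ and $\delta_{L,R}=\alpha_{L,R}-\beta_{L,R}$. For all sufficiently small $\delta_L,\delta_R$, the system (2.5)–(2.8) has a solution given by a convergent iteration. Its energy is holomorphic in $(\delta_L,\delta_R)$, and*

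$$\Delta-J=-4\delta_L\delta_R\Big[\sum_{Q\ge1}\sin(Q\beta_L)\sin(Q\beta_R)\,I_Q+O(\delta)\Big],\qquad I_Q=\int_{-\pi}^{\pi}\frac{du}{2\pi}\frac{dp^{\rm m}_Q}{du}e^{-JE^{\rm m}_Q}.\tag{2.13}$$

Appendix B extends the existence statement to a finite twist in one wing.

## 3 Deriving the asymptotic spectrum

In this section charges and twists are real. Until Section 3.3 we take the twists generic, so that the $e^{i\phi_a}$ are distinct and so are the $e^{i\psi_i}$.

### 3.1 From the $\mathbf P\mu$ system to the gluing matrix

Let $V_a{}^b=\delta_a^b-\mathbf P_a\mathbf P^b$. By (2.5), $\det V=1$ and $\mu^{++}=V\mu V^T$. As in [1,4], define

$$\mathcal Q^+_{a|i}=V_a{}^b\mathcal Q^-_{b|i},\qquad \mathbf Q_i=-\mathbf P^a\mathcal Q^\pm_{a|i},\qquad\text{so that}\qquad \mathcal Q^+_{a|i}-\mathcal Q^-_{a|i}=\mathbf P_a\mathbf Q_i.\tag{3.1}$$

Remove the factor $z^{-\lambda_a}e^{-\phi_au/2c}$ from row $a$. Near either end, (3.1) becomes a $q^2$-difference system whose coefficient matrix is holomorphic and invertible in $z^{-2}$. Its value at the end is conjugate to the matrix in (2.8).

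No ratio of two of these eigenvalues lies in $q^{2\mathbb Z}$. Such a system has a fundamental solution equal to a convergent invertible power series times pure powers [16]. We obtain a solution $\mathcal Q^\uparrow$ holomorphic for $\mathrm{Im}\,u>-c$ and a solution $\mathcal Q^\downarrow$ holomorphic for $\mathrm{Im}\,u<c$. At the respective end,

$$\mathcal Q_{a|i}=z^{\nu_i-\lambda_a}e^{(\psi_i-\phi_a)u/2c}\times(\text{power series in }z^{-2}).\tag{3.2}$$

Their determinants are $2ic$-periodic with nonzero limits, hence constant. We can therefore define $G$ by

$$\mu_{ab}=\mathcal Q^{\uparrow-}_{a|i}\,G^{ij}\,\mathcal Q^{\downarrow-}_{b|j},\qquad\text{which gives}\qquad \tilde{\mathbf P}_a=-\mathcal Q^{\uparrow-}_{a|i}\,G^{ij}\,\mathbf Q^\downarrow_j.\tag{3.3}$$

The relation $\mu^{++}=V\mu V^T$ makes $G$ periodic under $u\to u+2ic$. Near the real axis write

$$G=(\mathcal Q^{\uparrow+})^{-1}(V\mu)(\mathcal Q^{\downarrow-})^{-T}.$$

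The outer factors are holomorphic there. The middle factor equals $\mu_{ab}+\mathbf P_a\tilde{\mathbf P}_b$, which is invariant under the tilde by (2.5). From (2.7) and (3.2) we also have

$$G^{ij}(u+2\pi)=s\,e^{i\pi(\nu_i-\nu_j)-\pi(\psi_i+\psi_j)/c}\,G^{ij}(u).$$

Hence $G$ is entire. Expand it in the modes $e^{\pi nu/c}$. A mode can occur only if $\psi_i+\psi_j=-2\pi n$ and $e^{i\pi(\nu_i-\nu_j)}=s$. Only $G^{12},G^{21},G^{34},G^{43}$ survive, and they are constant.

All four are nonzero because $G$ is invertible. The curve therefore quantises the spins: $S_1,S_2\in\mathbb Z$ and $s=(-1)^{S_1+S_2}$. We rescale the columns of $\mathcal Q^\downarrow$ so that $G^{12}=G^{34}=-G^{21}=-G^{43}=1$.

### 3.2 From the gluing matrix to the Bethe–Yang equations

We now make the assumptions that underlie the large-volume limit in [4].

* For $a,b\in\{1,2\}$ the terms with $i,j\in\{3,4\}$ in (3.3) are dropped. The same is done for the inverse matrices, with the two index pairs exchanged. By the scaling (3.2) these terms have relative order $X^{-2J}$, the order of wrapping.
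* The function $\mu_{12}$ has finitely many zeros per period, at $u_k+ic$ for $k=1,\dots,K$. The solution is generic: roots are simple, in general position and off the cuts, and leading coefficients at the ends do not vanish.

We use $\mathcal Q_{12|12}=\mathcal Q_{1|1}\mathcal Q_{2|2}-\mathcal Q_{1|2}\mathcal Q_{2|1}$ and $\mathcal Q_{1|12}=\mathbf Q_1\mathcal Q^-_{1|2}-\mathbf Q_2\mathcal Q^-_{1|1}$, and put $\omega=\mu_{12}/\mathcal Q^{\uparrow-}_{12|12}$.

The truncated first equation in (3.3) gives $\mathcal Q^{\downarrow-}_{a|i}=\omega\,\mathcal Q^{\uparrow-}_{a|i}$ for $a,i\in\{1,2\}$. Inserting this in (3.1),

$$(\omega^{++}-\omega)\mathcal Q^{\uparrow+}_{a|i}=\mathbf P_a(\mathbf Q^\downarrow_i-\omega\mathbf Q^\uparrow_i).$$

The right-hand side has rank at most one, so $\omega^{++}=\omega$ and $\mathbf Q_i^\downarrow=\omega\mathbf Q_i^\uparrow$. Consequently

$$\mu_{12}=\omega\,\mathcal Q^{\uparrow-}_{12|12}=\omega^{-1}\mathcal Q^{\downarrow-}_{12|12},\qquad \tilde{\mathbf P}_1=\omega\,\mathcal Q^\uparrow_{1|12}=\omega^{-1}\mathcal Q^\downarrow_{1|12}.\tag{3.4}$$

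**Energy and momentum.** By (3.4) the periodic function $R=\mu_{12}^{++}/\mu_{12}$ is meromorphic on the first sheet, including the ends. By (2.5), $R\tilde R=1$ and $R=1$ at the branch points. So $R$ is rational in $x$ and is fixed by its zeros and poles:

$$R=\prod_k\frac{x-x_k^-}{1-xx_k^-}\,\frac{1-xx_k^+}{x-x_k^+}.$$

By (2.2) and (2.3), its values at the two ends are $\exp\sum_k(ip_k\pm cE_k)$. By (3.2) they are $\exp(-2i\phi_0\pm c(\Delta-J))$. This gives the first line of (2.12). We choose the branches of the momenta so that $P:=\sum_kp_k$ equals $-2\phi_0$ exactly, and set $\sqrt{x_k^-/x_k^+}=e^{(cE_k-ip_k)/2}$.

Put $\gamma=\Delta-J-K$ and

$$\mathbb Q=\prod_k\sin\frac{u-u_k}2,\qquad B=e^{(iP-c\gamma)/2}\prod_k\frac{1-1/(xx_k^+)}{1-1/(xx_k^-)}.$$

Comparing zeros, poles and one value in each case gives

$$R=\frac{\mathbb Q^+}{\mathbb Q^-}B^2,\qquad B\tilde B=\frac{\mathbb Q^-}{\mathbb Q^+},\qquad \tilde B(y)=\prod_kS(u_k,y).\tag{3.5}$$

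The end values of $B$ are $B_{\uparrow,\downarrow}=e^{(iP\pm c\gamma)/2}$. The products

$$f=e^{(P-ic\gamma)u/4c}\prod_{n\ge0}\frac{B_\uparrow}{B^{[2n]}},\qquad \bar f=e^{(P+ic\gamma)u/4c}\prod_{n\ge1}\frac{B^{[-2n]}}{B_\downarrow}$$

converge geometrically and satisfy $f^{++}/f=\bar f^{++}/\bar f=B$. They are holomorphic and zero-free for $\mathrm{Im}\,u>0$ and $\mathrm{Im}\,u<2c$ respectively. A $2ic$-periodic function with a limit at an end is constant, so

$$\mathcal Q^\uparrow_{12|12}\propto\mathbb Q\,(f^+)^2,\qquad \mathcal Q^\downarrow_{12|12}\propto\mathbb Q\,(\bar f^+)^2,\qquad \omega\propto\bar f/f.\tag{3.6}$$

**The function $\mathcal Q_{1|1}$.** The function $\mathcal Q^\uparrow_{1|1}/f^+\propto\mathcal Q^\downarrow_{1|1}/\bar f^+$ is holomorphic in two overlapping half-planes, hence entire. With (3.2) this gives

$$\mathcal Q^\uparrow_{1|1}\propto f^+e^{(\alpha_L-\beta_L)u/2c}\prod_{m=1}^{K^{\rm III}}\sin\frac{u-w_m}2,\qquad K^{\rm III}=\nu_1-\lambda_1-\frac\gamma2.\tag{3.7}$$

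**The function $\mathbf P_1$.** Appendix A constructs $\sigma_0=e^{Pu/4c+\chi}$, with $\chi$ holomorphic on the first sheet including the ends, such that

$$\sigma_0\tilde\sigma_0\propto f^{++}\bar f,\qquad \frac{\sigma_0^+}{\sigma_0^-}=e^{iP/2}\prod_l\sigma(u,u_l).\tag{3.8}$$

Set $g=\mathbf P_1/\sigma_0$. By (3.4),

$$\tilde g\propto\frac{\sigma_0\,\mathcal Q^\uparrow_{1|12}}{ff^{++}}\propto\frac{\sigma_0\,\mathcal Q^\downarrow_{1|12}}{\bar f^2B}.\tag{3.9}$$

The first form is holomorphic in the upper half-plane and the second in the lower one. The function $e^{\beta_Lu/2c}\tilde g$ grows like $z^{J+K-\lambda_1}$ at both ends of the first sheet, and like $z^{-\lambda_1}$ at both ends of the second. Its logarithmic differential is therefore rational in $x$, with known residues at the four ends.

The function $b(x,y)=e^{-iu/4}x^{-1/2}(x-y)$ grows like $z^{1/2}$ at all four ends. The residue theorem then gives

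$$\tilde g\propto e^{-\beta_Lu/2c}X^{(J+K)/2}\prod_{j=1}^{K^{\rm II}}b(x,y_j),\qquad K^{\rm II}=J+K-2\lambda_1.\tag{3.10}$$

Note that $b^+/b^-=S(u,y)$ and $b\tilde b\propto\sin\frac12(u-u(y))$.

The degrees in (3.7) and (3.10) are the left-wing relations in (2.12). The inverse matrices obey the same equations up to signs, with

$$(\lambda_a,\nu_i,\phi_a,\psi_i)\to-(\lambda_{5-a},\nu_{5-i},\phi_{5-a},\psi_{5-i}).$$

This gives the right wing. It has the same $\mu_{12}$ and $\mathcal Q_{12|12}$, and $\mathcal Q_{123|12}$ takes the place of $\mathcal Q_{1|12}$.

**Bethe equations.** We evaluate the Plücker relations [1,4] of the system $\mathcal Q^\uparrow$ at zeros of their factors:

$$\begin{aligned}
\mathcal Q^+_{1|1}/\mathcal Q^-_{1|1}&=1&&\text{at zeros of }\mathbf P_1,\\
\mathcal Q^+_{1|1}/\mathcal Q^-_{1|1}&=R&&\text{at zeros of }\mathcal Q_{1|12},\\
\mathcal Q^{++}_{1|1}/\mathcal Q^{--}_{1|1}&=-(\mathbf P_1\mathcal Q_{1|12})^+/(\mathbf P_1\mathcal Q_{1|12})^-&&\text{at }u=w_m,\\
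\mathcal Q^{++}_{12|12}/\mathcal Q^{--}_{12|12}&=-(\mathcal Q_{1|12}\mathcal Q_{123|12})^+/(\mathcal Q_{1|12}\mathcal Q_{123|12})^-&&\text{at }u=u_k.
\end{aligned}$$

A root $y_j$ inside $\mathcal C$ is a zero of $\mathbf P_1$ at $x=1/y_j$, where $B=\tilde B(y_j)$. A root outside $\mathcal C$ is a zero of $\mathcal Q_{1|12}$, and there we use $R=B/\tilde B$. In both cases (3.5) and (3.7) give the first equation in (2.11).

In the third line $\mathbf P_1\mathcal Q_{1|12}\propto g\tilde g\,ff^{++}$. The factors of $f$ cancel, leaving the second equation in (2.11).

They also cancel in the last line, which by (3.6) and (3.8)–(3.10) becomes

$$-\frac{\mathbb Q^{++}}{\mathbb Q^{--}}=e^{-i(\beta_L+\beta_R)}e^{ip_k(J+K)-iP}\prod_l\sigma^{-2}(u_k,u_l)\prod_{L,R}\prod_jS(u_k,y_j).$$

Since $\sigma(u,u)=1$, this is (2.10).

### 3.3 Removing the twists

**Comparison with the earlier asymptotics.** In [1] the $\mathbf P$ functions are real, so they have the same power of $z$ at both ends. The conjectured exponents are

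$$\tilde M=\lambda+(1,0,0,-1),\qquad \hat M=\nu+(1,0,0,-1).$$

By (2.4) these describe the charges $(\Delta+1,S_1-1,S_2,J_1+1,J_2+1,J_3)$. For $q=1$ this shift would stay inside a supermultiplet and leave $\Delta-J$ unchanged. For $q\ne1$ the multiplet splits, much as it does under a twist [19]. We now show this explicitly.

Take zero twist, $K=2$, real $u_2=-u_1$ and no $w$ roots. The $y$ equation $\tilde B(y)=1$ is quadratic. Reflection $u\to-u$ exchanges the zeros and poles of $B$, so $B(u)B(-u)=B_\uparrow B_\downarrow=1$. Thus $B=\pm1$ at $u=\pi$, and the sign is positive because $B\to1$ as $\theta\to0$. By (3.5), $\tilde B=1$ there too. The two roots are therefore

$$y_1=x(\pi)=i/\rho,\qquad y_2=1/y_1=-i\rho,\qquad \rho=\tan\tfrac\theta4.$$

The $\mathfrak{sl}_2$ state with $S_1=2$ contains both roots in each wing. The shifted state has length $J+1$ and omits one root from each wing.

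Divide the right-hand side of (2.10) for the first state by that for the second. Each omitted root $y$ contributes $F_y^+/F_y^-$, where $F_y^2=(x-y)^2/(x(x+\xi))$. Using $1/x=2i\rho/(e^{iu}-1)+O(\rho^3)$ and $\xi=2i\rho/(1-\rho^2)$, we find

$$F_{y_1}^2=-\cot^2\frac u2+O(\rho^2),\qquad F_{y_2}^2=1-\frac{\rho^4}{\sin^2(u/2)}+O(\rho^6).\tag{3.11}$$

Omitting $y_1$ changes the equation already at $\theta=0$. Omitting $y_2$ from both wings reproduces the $\mathfrak{sl}_2$ equation through order $\theta^2$, which explains why the test in [1] succeeded.

At order $\theta^4$, however, a simple root $u_1$ with $\sin u_1\ne0$ is displaced. There $dE/du$ is nonzero at order $\theta^2$. The two values of $\Delta-J$ therefore differ at order $\theta^6$, that is, at three loops. For large $J$ this is far below wrapping order, so the shifts in $\tilde M$ and $\hat M$ must be removed.

**Coinciding exponents.** The true untwisted $\mathfrak{sl}_2$ state has $\lambda_1=\lambda_2$. If $\phi=0$, the matrix in (2.8) is a rank-one perturbation of a diagonal matrix with a double eigenvalue, so it retains that eigenvalue. This would force $\nu_1=J/2$, meaning no anomalous energy. Such states therefore cannot have the (anti)periodic form (2.6) with $\phi=0$.

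We define them as limits of twisted states. The confluent form of (2.6) replaces $\phi$ by a nilpotent matrix commuting with $\lambda$, so that $\mathbf P_2$ contains a term proportional to $u\mathbf P_1$. Terms linear in $u$ arise in the same way in the periodic XXZ chain [17,18].

## 4 Solving the curve at finite coupling

We now prove the theorem. Here $\lambda=\frac J2(1,1,-1,-1)$ and $\phi=(\beta_L,-\beta_L,\beta_R,-\beta_R)$. We write $\kappa_{ab}=\phi_a+\phi_b$. A bar on an index exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. The antisymmetric matrix $\epsilon$ has $\epsilon_{12}=\epsilon_{34}=1$ as its only independent nonzero entries.

### 4.1 From the $\mathbf P\mu$ system to a fixed-point equation

Introduce parameters $(\tau_a)=(t_L,t_L,t_R,t_R)$ and set

$$\mathbf p_a=\sqrt{\tau_a}\,h_a,\qquad \mathbf p^a=\sqrt{\tau_a}\,h^a.$$

Let $\Omega$ be the part of the $x$ sphere with $|\mathrm{Im}\,u|<c$. We take the $h$'s bounded and holomorphic on the union of $\Omega$ and the first sheet, with the supremum norm. We impose the parity conditions

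$$h_{\bar a}(u)=h_a(-u),\qquad h^{\bar a}(u)=-h^a(-u).\tag{4.1}$$

On $\Omega$ we have $W_{ab}:=\mathbf P_a\tilde{\mathbf P}_b-\mathbf P_b\tilde{\mathbf P}_a=\sqrt{\tau_a}\sqrt{\tau_b}\,e^{-\kappa_{ab}u/2c}w_{ab}$, where

$$w_{ab}=X^{\lambda_b-\lambda_a}h_a\tilde h_b-X^{\lambda_a-\lambda_b}h_b\tilde h_a.$$

We look for $N(u)$ holomorphic for $|\mathrm{Im}\,u|<c$ and $\mu(u)$ holomorphic for $0<\mathrm{Im}\,u<2c$, such that on the first sheet

$$\mu=N-\tfrac12W\quad(0<\mathrm{Im}\,u<c),\qquad \mu^{++}=N+\tfrac12W\quad(-c<\mathrm{Im}\,u<0).\tag{4.2}$$

Let $w^\uparrow_k$ and $w^\downarrow_k$ be the Fourier coefficients of $w$ in these two strips. The index $k$ is an integer or a half-integer according to the periodicity of $w$. Mode by mode, (4.2) is solved by

$$N_{ab}=e^{-\kappa_{ab}u/2c}\big(\epsilon_{ab}+\sqrt{\tau_a}\sqrt{\tau_b}\,\mathcal N_{\kappa_{ab}}[w_{ab}]\big),$$

$$\mathcal N_\kappa[w]=-\frac12\sum_k\frac{w^\downarrow_k+e^{-2ck-i\kappa}w^\uparrow_k}{1-e^{-2ck-i\kappa}}\,e^{iku}.\tag{4.3}$$

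By our assumption on the twists, a denominator vanishes only for the mode $k=0$ of $w_{12}$ and $w_{34}$. We omit that term. Equation (4.2) then requires $w_0^\uparrow+w_0^\downarrow=0$ for these two components, which holds because (4.1) makes them odd in $u$.

The nonconstant modes of $e^{\kappa u/2c}\mu$ are proportional to $(w_k^\uparrow+w_k^\downarrow)/(1-e^{-2ck-i\kappa})$. The $w_k$ are bounded, so the series for $\mu$ converges throughout $0<\mathrm{Im}\,u<2c$.

It remains to impose $\tilde{\mathbf P}_a=N_{ab}\mathbf P^b$ on $\Omega$. With a normalisation, this reads

$$\tilde h_a-\epsilon_{ab}h^b=\sum_b\tau_b\,X^{\lambda_b-\lambda_a}\,\mathcal N_{\kappa_{ab}}[w_{ab}]\,h^b,\qquad h_a\big|_{u=\pi}=1.\tag{4.4}$$

Appendix B shows that the left-hand sides define a linear isomorphism and that $\mathcal N_\kappa$ is bounded. The right-hand side is thus a bounded cubic map, linear in $t=(t_L,t_R)$. Both sides respect (4.1), because

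$$w_{\bar a\bar b}(u)=(-1)^{\lambda_a-\lambda_b}w_{ab}(-u),\qquad \mathcal N_{-\kappa}[w(-\,\cdot\,)](u)=-\mathcal N_\kappa[w](-u).$$

At $t=0$ the solution is $h_a=1$, $h^a=(-1)^a$. For small $t$, inverting the left-hand side turns (4.4) into a contraction of the unit ball around this point. The iterates are polynomials in $t$ and converge uniformly. Hence (4.4) has a unique solution in that ball, and it is holomorphic in $t$.

### 4.2 Recovering the full curve

**The functional equations.** Since $N$ has no cut, we also have $\mathbf P_a=N_{ab}\tilde{\mathbf P}^b$. Antisymmetry of $N$ then gives

$$\mathbf P_a\mathbf P^a=-\tilde{\mathbf P}_a\tilde{\mathbf P}^a.$$

The left-hand side is holomorphic on the first sheet and the right-hand side on the second. So $\mathbf P_a\mathbf P^a$ is constant, and being odd under the tilde it vanishes. Antisymmetry also gives $\tilde{\mathbf P}_a\mathbf P^a=0$.

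Hence $W_{ab}\mathbf P^b=0$ and $\tilde{\mathbf P}_a=\mu_{ab}\mathbf P^b$. As $\tilde W=-W$, (4.2) gives $\tilde\mu=\mu+W=\mu^{++}$. The resulting recursion $\mu^{++}=V\mu V^T$ extends $\mu$ without poles to the whole plane with short cuts. Condition (2.7) holds with $s=1$.

The Pfaffian of $\mu$ is doubly periodic and has no cuts, so it is a constant close to one. A constant rescaling of $\mathbf P_a$, $\mathbf P^a$ and $\mu$ sets it to one and leaves $\mathbf P_a\mathbf P^b$ unchanged.

**The exponents.** At $\uparrow$ the $d_a$ are distinct and $r_a=(-1)^a\tau_a+O(t^2)$. The roots of (2.9) are holomorphic in $t$, with

$$\log\frac{\eta_a}{d_a}=-r_a-\frac{r_a^2}2+\sum_{b\ne a}\frac{r_ar_b}{d_a/d_b-1}+O(t^3).\tag{4.5}$$

Their product is one because $\sum_ar_a=0$. We can therefore define $\Delta,\alpha_L,\alpha_R$ by

$$\eta_{1,2}=e^{c\Delta/2\pm i\alpha_L},\qquad \eta_{3,4}=e^{-c\Delta/2\pm i\alpha_R}.$$

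By parity the data at $\downarrow$ are $d^\downarrow_{\bar a}=1/d_a$ and $r^\downarrow_{\bar a}=-r_a$. Substituting $\eta\to1/\eta$ in (2.9) and using $\sum_ar_a=0$ gives $\eta^\downarrow_{\bar\imath}=1/\eta_i$. This is exactly (2.8) at the lower end.

If $t_L=0$ then $\eta_{1,2}=d_{1,2}$, and if $t_R=0$ then $\eta_{3,4}=d_{3,4}$. Together with (4.5) this shows that

$$t_{L,R}=i\delta_{L,R}\,(1+O(\delta))$$

and that $\Delta-J$ is divisible by $t_Lt_R$. The inverse function theorem lets us use $\delta_L,\delta_R$ as parameters. This proves existence and holomorphy.

### 4.3 The energy

Let $F=\mathbf P_1\mathbf P^1+\mathbf P_2\mathbf P^2$, so that $F_\uparrow=r_1+r_2=O(t^2)$. Below, $\sum'$ runs over $a\in\{1,2\}$ and $b\in\{3,4\}$. Summing (4.5) over $a=1,2$, the terms quadratic in $r_1,r_2$ combine into $-\frac12F_\uparrow^2$ and can be dropped. We get

$$c(\Delta-J)=-F_\uparrow-t_Lt_R{\sum}'\frac{(-1)^{a+b}}{e^{cJ+i\kappa_{ab}}-1}+O(t^3),\tag{4.6}$$

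where we relabelled $b\to\bar b$ in the sum.

To find $F_\uparrow$, define the anticlockwise integral

$$\langle A\rangle=\frac1{2\pi i}\oint_{\mathcal C}A\,d\log Z.$$

The map $x\to1/x$ reverses both $\mathcal C$ and $d\log Z$, so $\langle\tilde A\rangle=\langle A\rangle$. If $A$ is holomorphic on the first sheet including the ends, the residues of $d\log Z$ give $\langle A\rangle=\frac12(A_\downarrow-A_\uparrow)$. Since $F$ is odd in $u$, it follows that $-F_\uparrow=\frac12\langle F+\tilde F\rangle$.

By antisymmetry of $N$,

$$F+\tilde F={\sum}'N_{ab}\big(\mathbf P^a\tilde{\mathbf P}^b+\tilde{\mathbf P}^a\mathbf P^b\big).$$

At $t=0$ we have $w_{ab}=2X^{-J}-T$, where $T=X^J+X^{-J}$. Therefore

$$-F_\uparrow=t_Lt_R{\sum}'(-1)^{a+b}\big\langle X^{-J}\mathcal N_{\kappa_{ab}}[2X^{-J}-T]\big\rangle+O(t^3).\tag{4.7}$$

By (2.2), $T=\sum_{|k|\le J/2}T_ke^{iku}$ is a trigonometric polynomial. The function $X^{-J}$ has only positive modes above the real axis and only negative modes below it. So (4.3) gives

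$$\mathcal N_\kappa[-T]=\frac12\sum_kT_k\coth\Big(ck+\frac{i\kappa}2\Big)e^{iku},\qquad \mathcal N_\kappa[2X^{-J}]=\sum_{Q\ge1}\left(\frac{e^{i\kappa Q}}{(X^{[-2Q]})^J}-\frac{e^{-i\kappa Q}}{(X^{[2Q]})^J}\right).$$

The product $X^{-J}\mathcal N_\kappa[-T]$ is holomorphic on the first sheet, and only the modes $k=\mp J/2$ survive at the ends. Thus

$$\langle X^{-J}\mathcal N_\kappa[-T]\rangle=\frac14\Big(\coth\frac{cJ+i\kappa}2+\coth\frac{cJ-i\kappa}2\Big).$$

Its contribution to (4.7) cancels the second term of (4.6) exactly.

For the remaining term we use ${\sum}'(-1)^{a+b}e^{\pm i\kappa_{ab}Q}=-4\sin Q\beta_L\sin Q\beta_R$. This leaves

$$c(\Delta-J)=4t_Lt_R\sum_{Q\ge1}\sin Q\beta_L\sin Q\beta_R\,\Big\langle(XX^{[2Q]})^{-J}-(XX^{[-2Q]})^{-J}\Big\rangle+O(t^3).$$

The contour $\mathcal C$ is one period just below the real axis minus one period just above it. In the first term the upper line can be moved to $+i\infty$, where it gives zero, and we move the lower line to $\mathrm{Im}\,u=-cQ$. In the second term the lower line gives zero, and we move the upper one to $\mathrm{Im}\,u=cQ$. The bracket becomes

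$$\int_{-\pi}^{\pi}\frac{du}{2\pi i}\,\frac{\partial_u\log(Z^{[Q]}Z^{[-Q]})}{(X^{[Q]}X^{[-Q]})^J}=c\,I_Q.$$

Substituting $t_{L,R}=i\delta_{L,R}(1+O(\delta))$ gives (2.13). ∎

### 4.4 Comparison with the TBA

The single-wrapping term of the twisted ground-state TBA [13,14], with the dispersion relation of [6], is

$$\Delta-J=-\sum_Q\chi_Q^L\chi_Q^R\,I_Q,\qquad \chi_Q=2(\cos\alpha-\cos\beta)\frac{\sin Q\alpha}{\sin\alpha}.$$

Here $\chi_Q$ is the supertrace of the twist over one wing of a mirror $Q$-particle. Since $\chi_Q=-2\delta\sin Q\beta+O(\delta^2)$, this agrees with (2.13) for all $\theta$, $c$ and $J$. No TBA input entered our computation, so the agreement tests (2.8) beyond the Bethe–Yang regime.

At weak coupling, in terms of the Legendre polynomial $P_{J-1}$,

$$I_Q=\frac1c\left(\frac{\sin^2(\theta/2)}{2\sinh cQ}\right)^{J}P_{J-1}(\coth cQ)\,\big(1+O(\theta^2)\big).$$

For $\sin\frac\theta2=2g\sinh c$ and $c\to0$, the leading term tends to the undeformed value $2g^{2J}\binom{2J-2}{J-1}Q^{1-2J}$. For $c>0$ the sum over $Q$ converges geometrically for every $J\ge1$.

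## 5 Conclusions

We have extended the η-deformed QSC to five twists through the conditions (2.6)–(2.8). They quantise the spins and reproduce the nested Bethe–Yang equations with their dressing phase. The resulting exponents contain no constant shifts, and the shifts proposed in [1] change energies at three loops. For the twisted ground state the curve has a convergent solution at any coupling, and (4.4) generates all higher orders of its energy.

Sections 3.1 and 4 involve no approximation. The identification of excited states rests on the large-volume assumptions of Section 3.2, as it does in the undeformed model, and we have not derived it from an excited-state TBA. States with coinciding exponents are defined here only as limits. States with half-integer spin are excluded by (2.7) and need a separate treatment.

It would be interesting to extend the existence proof to excited states. Through mirror duality [6], the twisted curve should also give access to the Hagedorn temperature of the deformed string.

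## Appendix A. The dressing phase

For $A$ holomorphic near $\mathcal C$ and $x$ outside $\mathcal C$, define

$$(\Pi A)(x)=-\oint_{\mathcal C}\frac{dx'}{2\pi i}\frac{A(x')}{x'-x}.$$

This is the part of $A$ that is holomorphic outside $\mathcal C$ and vanishes at infinity.

We have $f^{++}\bar f\propto e^{Pu/2c+D}$, with

$$D=\sum_{n\ge1}\Big(\log\frac{B^{[-2n]}}{B_\downarrow}-\log\frac{B^{[2n]}}{B_\uparrow}\Big).$$

The function $D$ is periodic and holomorphic for $|\mathrm{Im}\,u|<2c$, so $\tilde D=D$. Set $\chi=\Pi D$. Then $D-\chi-\tilde\chi$ extends holomorphically to both sides of $\mathcal C$ and is constant. This is the first relation in (3.8).

The dressing factor of [7], in the conventions of Appendix A.2 of [1], is

$$\sigma(u_1,u_2)=\exp i\big[\Phi(x_1^+,x_2^+)-\Phi(x_1^-,x_2^+)-\Phi(x_1^+,x_2^-)+\Phi(x_1^-,x_2^-)\big].$$

Here $\Phi=i\,\Pi_1\Pi_2\,\mathcal L(u_1-u_2)$, with $\Pi_j$ acting on the $j$-th variable, and

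$$\mathcal L(u)=\log\frac{\Gamma_{q^2}(1+iu/2c)}{\Gamma_{q^2}(1-iu/2c)}=\sum_{n\ge1}\log\frac{1-e^{i(u+2icn)}}{1-e^{-i(u-2icn)}}+\text{const}\cdot u.$$

The linear term is annihilated by $\Pi_1\Pi_2$, so we drop it. By (2.1),

$$e^{iu}-e^{iu_2}\propto x\Big(1-\frac{x_2}x\Big)\Big(1-\frac1{xx_2}\Big).$$

For $x$ outside $\mathcal C$, the first bracket is holomorphic and zero-free for $x_2$ inside $\mathcal C$. The second has these properties for $x_2$ outside. Hence, for $\pm\mathrm{Im}\,u>0$,

$$\Pi_2\log\big(1-e^{\pm i(u-u_2)}\big)=\log\Big(1-\frac1{xx_2}\Big)-\big(\text{its value at }u=\pm i\infty\big).$$

The $u$-independent term is fixed because the left-hand side vanishes at that end. Comparing with the definition of $B$ gives

$$D=-\sum_l\big(\Pi_2\mathcal L|_{x_2=x_l^+}-\Pi_2\mathcal L|_{x_2=x_l^-}\big).$$

Applying $\Pi_1$,

$$\chi(x)=i\sum_l\big[\Phi(x,x_l^+)-\Phi(x,x_l^-)\big],$$

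which is the second relation in (3.8).

## Appendix B. Estimates for the fixed-point equation

We use the Cauchy decomposition. Consider a bounded holomorphic function on the sphere with finitely many disjoint closed discs removed. It is a sum of bounded functions, each holomorphic outside one disc. The summands are unique up to constants and can be chosen to depend boundedly on the function. Indeed, each is a Cauchy integral, bounded away from its own disc, and near that disc it equals the function minus the other summands.

**The linear part.** The domain $\Omega$ is the sphere minus four topological discs, two on each sheet. By the decomposition, every bounded holomorphic function on $\Omega$ can be written as $\tilde h_1-h^2$, uniquely up to a common constant. The value of $h_1$ at $u=\pi$ fixes that constant. The same holds for the other three pairs, so the left-hand sides of (4.4) define an isomorphism.

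**The operator $\mathcal N_\kappa$.** We have $|w_k^{\uparrow,\downarrow}|\le\|w\|$. Therefore

$$\mathcal N_\kappa[w]=-\frac12\sum_{k>0}w^\downarrow_ke^{iku}+\frac12\sum_{k<0}w^\uparrow_ke^{iku}+\sum_kO\big(\|w\|e^{-2c|k|}\big)e^{iku}.\tag{B.1}$$

The first two sums are bounded for $|\mathrm{Im}\,u|<c$, by the decomposition on an annulus (in the variable $e^{iu/2}$ if $w$ is antiperiodic). The last sum is bounded on a wider strip, so by Montel's theorem it defines a compact operator. In particular $\mathcal N_\kappa$ is bounded and $\mathcal N_\kappa-\mathcal N_{\kappa'}$ is compact.

**A finite twist in one wing.** Set $t_R=0$ and let $t_L\in\mathbb C$ be arbitrary. Then $h_a=1$, $h^a=(-1)^a$ still solves (4.4) for $a=1,2$, because $w_{12}=0$.

The linearisation of these two equations is invertible. The term containing $t_L$ cancels in their difference, which therefore determines the variation of $h_1-h_2$. That term depends on no other combination, so the remaining variations follow.

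The equations for $a=3,4$ are now linear:

$$\tilde h_a-\epsilon_{ab}h^b=t_LX^J\big(\mathcal N_{\kappa_{a2}}-\mathcal N_{\kappa_{a1}}\big)\big[X^Jh_a-X^{-J}\tilde h_a\big],\qquad h_a\big|_{u=\pi}=1.$$

The operator on the right is compact. By the Fredholm alternative they are uniquely solvable for $t_L$ outside a discrete set. At such a point the full Jacobian of (4.4) is block triangular and invertible, so the implicit function theorem gives a solution for all nearby $(t_L,t_R)$.

The arguments of Section 4.2 again yield (2.5)–(2.8), with $\Delta$ and $\alpha_{L,R}$ read off from the eigenvalues. At $t_R=0$, equation (2.9) gives

$$\cos\alpha_L=\cos\beta_L+it_L\sin\beta_L.$$

Solutions therefore exist near every value of $\alpha_L$ outside a discrete set. The same holds with the wings exchanged.
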